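\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\RDC}{\mathrm{RDC}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Reducibility or nonuniform hyperbolicity via Bloch waves]
{Reducibility or nonuniform hyperbolicity\\ without renormalization or KAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

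\begin{abstract}
We give a short, self-contained proof of the theorem of Avila and Krikorian that a one-frequency analytic Schr\"odinger cocycle is, at almost every energy, reducible or nonuniformly hyperbolic. The proof covers all Diophantine frequencies. The conjugacy is read off from a Bloch wave, whose analyticity follows from the Cayley--Hamilton theorem and Lagrange interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$. A frequency $\alpha\in\R\setminus\Q$ and a continuous map $A:\T\to\SL(2,\R)$ define a \emph{cocycle} $(\alpha,A)$, the map $(x,w)\mapsto(x+\alpha,A(x)w)$ of $\T\times\R^2$. Its iterates and its \emph{Lyapunov exponent} are given by
\[
A_n(x)=A(x+(n-1)\alpha)\cdots A(x),\qquad
L(\alpha,A)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_n(x)\|\,dx\ge0 .
\]
We use the same notation for $\SL(2,\C)$-valued maps.

The cocycle is \emph{uniformly hyperbolic} when $\R^2$ splits into two continuous invariant line fields $E_s$ and $E_u$, contracted at a uniform exponential rate in the future and in the past respectively. It is \emph{nonuniformly hyperbolic} when $L(\alpha,A)>0$ and there is no such splitting. It is \emph{$C^\omega$-reducible} when $B(x+\alpha)A(x)B(x)^{-1}$ is constant for some analytic $B:\R/2\Z\to\SL(2,\R)$.

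We write $\alpha\in\DC$ if there are $\gamma,\tau>0$ such that $|q\alpha-p|>\gamma q^{-\tau}$ for all integers $p$ and $q\ge1$. The set $\RDC$ of \emph{recurrent Diophantine} numbers consists of those $\alpha$ for which infinitely many iterates of $\{\alpha\}$ under the Gauss map satisfy this condition with the same $\gamma,\tau$. Since $\DC$ is invariant under $\mathrm{GL}(2,\Z)$, we have $\RDC\subset\DC$.

For a potential $v:\T\to\R$, an energy $E$ and an angle $\theta$, put
\[
S_{v,E}(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},\qquad
R_\theta=\begin{pmatrix}\cos2\pi\theta&-\sin2\pi\theta\\ \sin2\pi\theta&\cos2\pi\theta\end{pmatrix}.
\]
The following two statements, for $\alpha\in\RDC$, are the main results of Avila and Krikorian \cite{AK1}.

\begin{thmA}
Suppose that $\alpha\in\DC$ and that $v:\T\to\R$ is analytic. For all $E$ outside a set of Lebesgue measure zero, $(\alpha,S_{v,E})$ is $C^\omega$-reducible or nonuniformly hyperbolic.
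\end{thmA}

\begin{thmAp}
Suppose that $\alpha\in\DC$ and that $A:\T\to\SL(2,\R)$ is analytic and homotopic to the identity. For all $\theta$ outside a set of Lebesgue measure zero, $(\alpha,R_\theta A)$ is $C^\omega$-reducible or nonuniformly hyperbolic.
\end{thmAp}

The proof in \cite{AK1} starts from Kotani theory, renormalizes the cocycle until it is close to a constant, and ends with the KAM theorem of Eliasson \cite{E}. The dichotomy was extended to all Diophantine frequencies in \cite{AJ,FK}. Avila, Fayad and Krikorian \cite{AFK} reached all irrational frequencies, with conjugacy to rotations in place of reducibility, by combining renormalization with a new KAM scheme.

A second route to reducibility goes through Avila's global theory \cite{A1} and his theorem that subcritical cocycles are almost reducible \cite{A2}. For Schr\"odinger cocycles there are also proofs of the latter by duality, due to Ge \cite{G} and, for trigonometric polynomials, to Han and Schlag \cite{HS}. On this route one still has to show that the critical energies form a null set, and to pass from almost reducibility to reducibility.

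The purpose of this paper is to prove Theorems A and A$'$ directly. We use no renormalization, no KAM iteration, no fibered rotation number, and no result of the global theory. The part of Kotani theory that we need is proved below. What we quote is textbook analysis, together with the Denjoy--Koksma inequality.

\begin{rem}
The statements above are known, and only the proof is new. It relies on analyticity and on the Diophantine condition, so it gives neither the smooth version mentioned in \cite[Remark 1.4]{AK1} nor the Liouville case of \cite{AFK}. It also does not describe the exceptional parameters in terms of the rotation number.
\end{rem}

\subsection{Outline of the proof of Theorem A}
A \emph{Bloch wave} with \emph{multiplier} $\lambda$, where $|\lambda|=1$, is a nonzero $\C^2$-valued solution of
\begin{equation}\label{bloch}
A(x)\psi(x)=\lambda\psi(x+\alpha).
\end{equation}
If $\psi$ is analytic and $\lambda$ is not resonant with $\alpha$, then the real and imaginary parts of $\psi$ conjugate the cocycle to a constant rotation. We find such a $\psi$ in four steps.

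\begin{enumerate}
\item For almost every energy with zero exponent, the exponent of $A(\cdot+iy)$ is $o(|y|)$. This comes from comparing Kotani's lower bound for the exponent at complex energies with a first order upper bound (\S\ref{kotani}, \S\ref{strip}).

\item Consequently \eqref{bloch} has a distributional solution with bounded Fourier coefficients $\psi_k$, and the transfer operator spreads Fourier modes slowly. For a time equal to the dimension of a large space of trigonometric polynomials, the operator stays exponentially close to its compression to that space. The characteristic polynomial $p$ of the compression therefore almost annihilates the operator. This forces $|p(\lambda e^{2\pi ik\alpha})|\,|\psi_l|$ to be exponentially small for $l$ near $k$ (\S\ref{waves}).

\item A polynomial cannot be small on an orbit segment that is longer than its degree. Hence $\psi$ can be truncated with a tiny error. By an orthogonality argument, $\lambda$ is then Diophantine with respect to $\alpha$ for almost every energy (\S\ref{resonances}, \S\ref{final}).

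\item For such $\lambda$, the same principle applied to the orbits of $\lambda$ and $\bar\lambda$ together shows that $\psi_k$ decays exponentially (\S\ref{final}).
\end{enumerate}

\begin{rem}
Several ingredients are borrowed. The computation in \S\ref{kotani} is Kotani's \cite{K,S,DS}. Its version for rotations, and the idea of treating the phase as a complex parameter in it, are found in \cite{AK2}. The conclusion of step (1) is known in a stronger form \cite{AFK}. Interpolation on two conjugate orbits is the device of Jitomirskaya's proof of localization \cite{J}. The passage from bounded dual solutions, through truncation and localization, to reducibility follows the pattern of \cite{BJ,P,AJ,HS}, which are the closest precedents for steps (2)--(4). Those works estimate Green's functions of the dual operator, using a small coupling or a finite range dual cocycle. What we have not seen elsewhere is the replacement of these estimates by the Cayley--Hamilton theorem (Lemma \ref{CH}), and the direct proof of step (1).
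\end{rem}

\section{Parameter exclusion}

We treat the two theorems together, writing the family of cocycles as $A^t=e^{tY}A$. There are two cases:
\begin{enumerate}
\item[(S)] $Y=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $A=S_{v,0}$, so that $A^t=S_{v,t}$;
\item[(R)] $Y=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $A$ is as in Theorem A$'$, so that $A^t=R_{-t/2\pi}A$.
\end{enumerate}
For $\zeta\in\C$ and small real $y$, let $L(\zeta,y)=L(\alpha,A^\zeta(\cdot+iy))$ and $L(\zeta)=L(\zeta,0)$. Throughout, $\xi=e^{2\pi i\alpha}$ and $e_k(x)=e^{2\pi ikx}$. Matrices act on the upper half-plane $\HH$ by M\"obius transformations.

The sesquilinear form $[u,u']=\det(u,\overline{u'})$ on $\C^2$ is invariant under $\SL(2,\R)$. Put
\[
\kappa(u)=\tfrac1{2i}[u,u]=\Im(u_1\bar u_2),\qquad Q_X(u)=[Xu,u]\in\R\quad\text{for }X\in\Sl(2,\R).
\]
Then $Q_{MXM^{-1}}(Mu)=Q_X(u)$ for $M\in\SL(2,\R)$. For real $\eps$, a direct computation gives
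\begin{equation}\label{forms}
\begin{aligned}
&\text{(S)}&Q_Y(u)&=|u_2|^2,&\kappa(e^{i\eps Y}u)&=\kappa(u)+\eps Q_Y(u),\\
&\text{(R)}&Q_Y(u)&=|u|^2,&\kappa(e^{i\eps Y}u)&=\cosh(2\eps)\kappa(u)+\tfrac12\sinh(2\eps)Q_Y(u).
\end{aligned}
\end{equation}

\subsection{$L^2$-sections}\label{kotani}
An \emph{$L^2$-section} of a real cocycle $(\alpha,A)$ is a function $u\in L^2(\T,\C^2)$ such that, almost everywhere, $\kappa(u(x))=1$ and $A(x)u(x)$ is a multiple of $u(x+\alpha)$. The factor necessarily has modulus one.

\begin{thm}\label{section}
There is $s>0$ such that, for almost every $t\in\R$ with $L(t)=0$, the cocycle $(\alpha,A^t)$ has an $L^2$-section $u$ satisfying
\begin{equation}\label{lower}
\int_\T Q_Y(u)\,dx\le2\liminf_{\eps\to0+}\frac{L(t+i\eps,\sigma\eps)}{\eps}\qquad\text{for all }\sigma\in(-s,s).
\end{equation}
\end{thm}

\begin{proof}
\emph{Complex parameters.} Let $D=\{(z,\zeta)\in\C/\Z\times\HH:|\Im z|<s\min(1,\Im\zeta)\}$. If $s$ is small and $(z,\zeta)\in D$, then $A^\zeta(z)$ maps $\HH$ into itself, and $A^\zeta_2(z)$ maps $\HH$ into a compact subset of $\HH$, locally uniformly in $(z,\zeta)$. In case (S) this holds because the map is $w\mapsto\zeta-v(z)-1/w$, with $\Im(\zeta-v(z))\ge\frac12\Im\zeta$. In case (R) it follows from \eqref{forms}, because $\kappa(w)\ge0$ implies $\kappa(A(z)w)\ge-C|\Im z|\,|A(z)w|^2$.

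By the Schwarz lemma, $m(z,\zeta)=\lim A^\zeta_n(z-n\alpha)\cdot i$ exists and defines a holomorphic map $D\to\HH$. It satisfies
\[
A^\zeta(z)\binom{m(z,\zeta)}{1}=\chi(z,\zeta)\binom{m(z+\alpha,\zeta)}{1},
\]
where $\chi$ is holomorphic and has no zeros. The loop $\chi(\cdot,\zeta)$ on $\T$ has winding number zero. In case (S), indeed, $\chi=m$. In case (R), $\chi=A^\zeta_{21}m+A^\zeta_{22}$ stays nonzero while we deform $m$ to $i$ within $\HH$, then $\zeta$ to $0$, and then $A$ to the identity. So $\ln\chi(\cdot,\zeta)$ is holomorphic on an annulus, and $\ell(\zeta)=\int_\T\ln|\chi(x+iy,\zeta)|\,dx$ does not depend on $y$. Since $\ell(\zeta)$ is the growth rate along a continuous invariant line field,
\begin{equation}\label{ell}
\ell(\zeta)\le L(\zeta,y)\qquad\text{for }|y|<s\min(1,\Im\zeta).
\end{equation}

\emph{Kotani's inequality.} For real $x$ and $t$, and $\eps>0$, let $u_\eps(x)=(\Im m)^{-1/2}\binom m1$ with $m=m(x,t+i\eps)$. Then $\kappa(u_\eps)=1$ and $A^{t+i\eps}(x)u_\eps(x)=\tilde\chi(x)u_\eps(x+\alpha)$, where $\int\ln|\tilde\chi|\,dx=\ell(t+i\eps)$. Multiply this equation by $e^{-i\eps Y}$ and apply $\kappa$. As $A^t$ preserves $\kappa$, we get from \eqref{forms} that
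\[
|\tilde\chi(x)|^{-2}=\kappa\bigl(e^{-i\eps Y}u_\eps(x+\alpha)\bigr)\le\cosh2\eps-\eps Q_Y(u_\eps(x+\alpha)).
\]
Using $-\ln r\ge1-r$ and integrating, we obtain
\begin{equation}\label{kot}
\eps\int_\T Q_Y(u_\eps)\,dx\le2\ell(t+i\eps)+O(\eps^2).
\end{equation}

\emph{The exponent is $O(\eps)$.} The function $L(\zeta)$ is subharmonic, being the decreasing limit of $2^{-k}\int\ln\|A^\zeta_{2^k}\|\,dx$, and $L(\bar\zeta)=L(\zeta)$. On any disk centered at $0$, it is the sum of a harmonic function and the logarithmic potential of a finite positive measure $\nu$. For real $t$ in the disk with $L(t)=0$,
\begin{align*}
2L(t+i\eps)&=L(t+i\eps)+L(t-i\eps)-2L(t)\\
&\le\int\ln\Bigl(1+\frac{\eps^2}{(t-\Re w)^2}\Bigr)d\nu(w)+O(\eps^2).
\end{align*}
The kernel $\ln(1+\eps^2/r^2)$ decreases with $|r|$ and has integral $2\pi\eps$. So the last integral is at most $2\pi\eps$ times the Hardy--Littlewood maximal function, at $t$, of the projection of $\nu$ to $\R$. This maximal function is finite almost everywhere. Thus $L(t+i\eps)=O(\eps)$ for almost every $t$ with $L(t)=0$.

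\emph{Passing to the limit.} Each $m(x,\cdot)$ maps $\HH$ to $\HH$, so it has finite boundary values almost everywhere. By Fubini's theorem, for almost every $t$ the limit of $m(x,t+i\eps)$ as $\eps\to0$ exists and is finite for almost every $x$. Take such a $t$ for which also $L(t+i\eps)=O(\eps)$. By \eqref{ell} and \eqref{kot}, $\int Q_Y(u_\eps)\,dx$ stays bounded. As $Q_Y(u_\eps)\ge1/\Im m$, Fatou's lemma shows that the limit of $m$ lies in $\HH$ for almost every $x$. Hence $u_\eps$ converges almost everywhere to some $u$ with $\kappa(u)=1$ and $A^t(x)u(x)\in\C u(x+\alpha)$. Fatou's lemma, \eqref{ell} and \eqref{kot} give \eqref{lower}, and they show that $Q_Y(u)$ is integrable. In case (R) this says that $u\in L^2$. In case (S) it says that $u_2\in L^2$, and invariance gives $|u_1(x)|=|u_2(x+\alpha)|$.
\end{proof}

\subsection{Resonances}\label{resonances}
Let $|\lambda|=1$. We say that $\lambda$ is \emph{Diophantine with respect to $\alpha$} if there are $c,K>0$ such that $|\lambda^2-\xi^j|\ge c(1+|j|)^{-K}$ for all $j\in\Z$. We call $\lambda$ an \emph{approximate multiplier} of $(\alpha,A)$ if, for every large $N$, there is a $\C^2$-valued trigonometric polynomial $f\ne0$ of degree at most $N$ with
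\[
\|Af-\lambda f(\cdot+\alpha)\|_{L^2}\le N^{-5}\|f\|_{L^2}.
\]

\begin{thm}\label{exclusion}
For almost every $t\in\R$, all approximate multipliers of $(\alpha,A^t)$ are Diophantine with respect to $\alpha$.
\end{thm}

\begin{proof}
Fix an interval $I$ of length one. Let $N\ge2$, $\delta=2N^{-5}$ and $|\mu|=1$. Denote by $\mathcal E(\mu,N)$ the set of $t\in I$ for which some trigonometric polynomial $f_t$ of degree at most $N$ satisfies
\[
\|f_t\|_{L^2}=1,\qquad\|A^tf_t-\mu f_t(\cdot+\alpha)\|_{L^2}\le\delta .
\]
We claim that $\mathcal E(\mu,N)$ has outer measure $O(N^{-3})$, uniformly in $\mu$.

Put $g_t=e^{-tY/2}f_t(\cdot+\alpha)$, so that $Af_t=\mu e^{-tY/2}g_t+O(\delta)$ in $L^2$. The form $\Omega(f,f')=\int[f,f']\,dx$ is invariant under translation and under multiplication by $\SL(2,\R)$-valued functions. Hence, for $t,t'\in\mathcal E(\mu,N)$ and $r=t'-t$,
\[
0=\Omega(Af_t,Af_{t'})-\Omega\bigl(f_t(\cdot+\alpha),f_{t'}(\cdot+\alpha)\bigr)
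=\Omega\bigl((e^{rY/2}-e^{-rY/2})g_t,g_{t'}\bigr)+O(\delta).
\]
The matrix $e^{rY/2}-e^{-rY/2}$ equals $rY$ in case (S) and $2\sin(r/2)Y$ in case (R). Therefore
\[
|\Omega(Yg_t,g_{t'})|\le C\delta/|t-t'|\qquad\text{for }t\ne t'.
\]
On the other hand $\Omega(Yg_t,g_t)\ge1/16$. In case (R) it equals $1$. In case (S) it equals $\|(f_t)_2\|_{L^2}^2$, and the second row of $A^t$ gives $\|(f_t)_1\|_{L^2}\le\|(f_t)_2\|_{L^2}+\delta$, whence $\|(f_t)_2\|_{L^2}\ge1/4$.

Suppose that $\mathcal E(\mu,N)$ contained $4N+3$ points $t_i$ at mutual distances at least $C_1N\delta$, where $C_1$ is a large constant. The matrix $(\Omega(Yg_{t_i},g_{t_j}))$ would be strictly diagonally dominant, hence invertible. This is impossible, since the $g_t$ lie in a space of dimension $4N+2$. So $\mathcal E(\mu,N)$ is covered by $4N+2$ intervals of length $2C_1N\delta$, which proves the claim.

Let $\mathcal E_N$ be the union of the sets $\mathcal E(\mu,N)$ over all $\mu$ with $\mu^2=\xi^j$ for some $|j|\le N$. Its outer measure is $O(N^{-2})$, so almost every $t\in I$ lies in only finitely many $\mathcal E_N$. Let $\lambda$ be an approximate multiplier for such a $t$, and let $N$ be large. If $|\lambda^2-\xi^j|\le N^{-5}$ with $|j|\le N$, then $\lambda$ is within $N^{-5}$ of a square root of $\xi^j$, and so $t\in\mathcal E_N$. Thus $|\lambda^2-\xi^j|>N^{-5}$ for all large $N$ and all $|j|\le N$.
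\end{proof}

\section{Estimates in a strip}\label{strip}

An $L^2$-section gives an upper bound for the exponent of imaginary perturbations.

\begin{lemma}\label{upper}
Let $u$ be an $L^2$-section of a real cocycle $(\alpha,A)$, and let $X:\T\to\Sl(2,\R)$ be continuous. Let $A^{(\eps)}:\T\to\SL(2,\C)$ be continuous maps with $A^{(\eps)}=(1+i\eps X+O(\eps^2))A$ uniformly on $\T$. Then
\[
2\limsup_{\eps\to0+}\frac{L(\alpha,A^{(\eps)})}{\eps}\le\Bigl|\int_\T\beta\,dx\Bigr|,\qquad\text{where }\beta(x)=Q_{X(x)}(u(x+\alpha)).
\]
\end{lemma}

\begin{proof}
Let $P(x)$ be the matrix with columns $u(x)$ and $\overline{u(x)}$. Then $\det P=2i$ and $\|P\|\,\|P^{-1}\|\le|u|^2$, and $P(x+\alpha)^{-1}A(x)P(x)$ is diagonal and unitary. For $W\in\Sl(2,\R)$ we have $P^{-1}WP=\left(\begin{smallmatrix}a&\bar b\\b&\bar a\end{smallmatrix}\right)$ with $a=Q_W(u)/2i$. The Hermitian part of $iP^{-1}WP$ is therefore $\frac12Q_W(u)\operatorname{diag}(1,-1)$. So, at each point,
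\begin{equation}\label{first}
\|1+i\eps P^{-1}WP\|=1+\tfrac\eps2|Q_W(u)|+O(\eps^2).
\end{equation}

Fix $n$. Then $A^{(\eps)}_n=(1+i\eps X_n+O(\eps^2))A_n$ uniformly, with
\[
X_n(x)=\sum_{k=1}^nA_{n-k}(x+k\alpha)\,X(x+(k-1)\alpha)\,A_{n-k}(x+k\alpha)^{-1}.
\]
By invariance, $Q_{X_n(x)}(u(x+n\alpha))=\sum_{k=0}^{n-1}\beta(x+k\alpha)$. Consider
\[
F_\eps(x)=\eps^{-1}\ln\bigl\|P(x+n\alpha)^{-1}A_n^{(\eps)}(x)P(x)\bigr\|.
\]
We have $0\le F_\eps(x)\le C_n|u(x+n\alpha)|^2$, and by \eqref{first} $F_\eps$ tends almost everywhere to $\frac12|\sum_{k<n}\beta(\cdot+k\alpha)|$. Since $\ln\|P^{\pm1}\|$ is integrable, conjugating by $P$ does not change the exponent. Subadditivity then gives $L(\alpha,A^{(\eps)})\le\frac\eps n\int F_\eps\,dx$. By dominated convergence,
\[
2\limsup_{\eps\to0+}\frac{L(\alpha,A^{(\eps)})}{\eps}\le\int_\T\Bigl|\frac1n\sum_{k=0}^{n-1}\beta(x+k\alpha)\Bigr|\,dx .
\]
As $\beta\in L^1$, the ergodic theorem in $L^1$ finishes the proof when $n\to\infty$.
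\end{proof}

Let us call a real analytic cocycle $(\alpha,A)$ \emph{slow} if $L(\alpha,A(\cdot+iy))=o(|y|)$ as $y\to0$.\footnote{In the language of \cite{A1}, the exponent and the acceleration vanish. We do not need the quantization of the acceleration.}

\begin{thm}\label{slow}
For almost every $t\in\R$ with $L(t)=0$, the cocycle $(\alpha,A^t)$ is slow.
\end{thm}

\begin{proof}
Take $t$ and $u$ as in Theorem \ref{section}, and let $X=(\partial_xA^t)(A^t)^{-1}$. Put $a=\int Q_Y(u)\,dx>0$ and $b=\int Q_{X(x)}(u(x+\alpha))\,dx$. Since
\[
A^{t+i\eps}(x+i\sigma\eps)=\bigl(1+i\eps(Y+\sigma X(x))+O(\eps^2)\bigr)A^t(x),
\]
inequality \eqref{lower} and Lemma \ref{upper} give $a\le|a+\sigma b|$ for all $\sigma\in(-s,s)$. This forces $b=0$. Now Lemma \ref{upper}, applied to $A^t(\cdot\pm i\eps)=(1\pm i\eps X+O(\eps^2))A^t$, gives $L(t,\pm\eps)=o(\eps)$.
\end{proof}

Slowness will be used only through the following bound on Fourier coefficients.

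\begin{lemma}\label{fourier}
If $(\alpha,A)$ is slow, then for every small enough $h>0$ there is $C$ such that
\begin{equation}\label{decay}
\|\widehat{A_n}(k)\|\le Ce^{hn/100-h|k|}\qquad\text{for all }n\ge0,\ k\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\pm h/2\pi$. For small $h$ we have $L(\alpha,A(\cdot+iy))<h/100$. So there is $r\ge1$ with $\int\ln\|A_r(x+iy)\|\,dx<rh/100$. The Birkhoff averages of this continuous integrand under the rotation by $r\alpha$ converge uniformly. Cutting $A_n$ into blocks of length $r$, we get $\|A_n(x+iy)\|\le Ce^{hn/100}$ for all $x$. It remains to move the contour defining $\widehat{A_n}(k)$ to one of the two lines $\Im z=y$.
\end{proof}

\section{Bloch waves}\label{waves}

In this section $(\alpha,A)$ is a slow cocycle. A \emph{weak Bloch wave} with multiplier $\lambda$, where $|\lambda|=1$, is a sequence $\psi=(\psi_k)_{k\in\Z}$ in $\C^2$ with $0<\sup|\psi_k|\le1$ and
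\begin{equation}\label{weak}
\sum_{l\in\Z}\hat A(k-l)\psi_l=\lambda\xi^k\psi_k,\qquad k\in\Z .
\end{equation}
This is equation \eqref{bloch} for the distribution $\sum\psi_ke_k$. For each $j$, the shifted sequence $(\psi_{k+j})_k$ is a weak Bloch wave with multiplier $\lambda\xi^j$.

\subsection{Existence}

\begin{lemma}\label{exist}
There is a weak Bloch wave with $\psi_0\ne0$.
\end{lemma}

\begin{proof}
Define an operator on $\ell^\infty(\Z,\C^2)$ by $(V\psi)_k=\xi^{-k}\sum_l\hat A(k-l)\psi_l$. Its powers are given by $(V^n\psi)_k=\xi^{-nk}\sum_l\widehat{A_n}(k-l)\psi_l$. Testing on constant sequences gives $\|V^n\|\ge\|A_n(0)\|\ge1$. Since \eqref{decay} holds for arbitrarily small $h$, the spectral radius of $V$ is exactly $1$.

A point $\lambda_0$ of the spectrum with $|\lambda_0|=1$ lies on the boundary of the spectrum, so it is an approximate eigenvalue. That is, there are $\psi^{(n)}$ of norm one with $(V-\lambda_0)\psi^{(n)}\to0$. Choose $j_n$ with $|\psi^{(n)}_{j_n}|\ge1/2$. The shifted sequence $(\psi^{(n)}_{k+j_n})_k$ is an equally good approximate eigenvector for $\lambda_0\xi^{j_n}$. Along a subsequence, these numbers converge and the shifted sequences converge pointwise. As $\hat A$ is summable, the limit satisfies \eqref{weak}, and it has $|\psi_0|\ge1/2$.
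\end{proof}

\subsection{Annihilating polynomials}
From now on we fix one value of $h>0$ for which \eqref{decay} holds. The next lemma is the heart of the proof.

\begin{lemma}\label{CH}
For every large $N$ there is a real polynomial $p_N$ of degree $16N+2$, with $\max_{|z|=1}|p_N(z)|=1$, such that every weak Bloch wave $\psi$ with multiplier $\lambda$ satisfies
\begin{equation}\label{key}
|p_N(\lambda\xi^k)|\,|\psi_l|\le e^{-hN/2}\qquad\text{whenever }|k-l|\le3N .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the operator $Uf(x)=A(x)^Tf(x+\alpha)$ on $L^2(\T,\C^2)$, so that $U^nf=A_n^Tf(\cdot+n\alpha)$. By \eqref{decay}, $\|U^n\|\le Ce^{hn/100}$. Therefore
\[
\|f\|_*^2=\sum_{n\ge0}e^{-hn/25}\|U^nf\|_{L^2}^2
\]
defines a Hilbert norm equivalent to the usual one, and $\|Uf\|_*\le e^{h/50}\|f\|_*$.

Let $\mathcal P$ be the space of $\C^2$-valued trigonometric polynomials of degree at most $4N$. Its dimension is $d=16N+2$. Let $\Pi$ be the projection onto $\mathcal P$ that is orthogonal for $\|\cdot\|_*$, and let $M=\Pi U|_{\mathcal P}$. Complex conjugation preserves $\mathcal P$ and $\|\cdot\|_*$ and commutes with $U$. So it commutes with $M$, and the characteristic polynomial of $M$ is real. We define $p_N$ to be this polynomial divided by its maximum modulus on the unit circle. Then $p_N(M)=0$, and the coefficients of $p_N$ have modulus at most $1$.

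Let $f=e_{-j}w$, where $|j|\le3N$ and $w\in\C^2$ is a unit vector. For $0\le n\le d$, \eqref{decay} gives
\begin{equation}\label{tail}
\sum_{|k|>4N}|\widehat{U^nf}(k)|\le Ce^{hd/100-hN}\le Ce^{-0.84hN}.
\end{equation}
In particular $r_n=U^nf-\Pi U^nf$ satisfies $\|r_n\|_*\le Ce^{-0.84hN}$. The differences $D_n=\Pi U^nf-M^nf$ obey
\[
D_0=0,\qquad D_{n+1}=MD_n+\Pi Ur_n .
\]
Both $M$ and $\Pi U$ have norm at most $e^{h/50}$ for $\|\cdot\|_*$. Hence, for $0\le n\le d$,
\[
\|U^nf-M^nf\|_*\le\|D_n\|_*+\|r_n\|_*\le CNe^{hd/50}e^{-0.84hN}\le CNe^{-0.52hN}.
\]
It follows that $g=p_N(U)f=(p_N(U)-p_N(M))f$ satisfies $\|g\|_{L^2}\le CN^2e^{-0.52hN}$. We use this bound for the Fourier coefficients of $g$ with $|k|\le4N$, and \eqref{tail} for the others. For large $N$ this gives
\[
\sum_{k\in\Z}|\hat g(k)|\le e^{-hN/2}.
\]

For functions $\varphi$ with summable Fourier coefficients, put $\langle\psi,\varphi\rangle=\sum_k\psi_k^T\hat\varphi(-k)$. Equation \eqref{weak} says that $\langle\psi,U\varphi\rangle=\lambda\langle\psi,\varphi\rangle$. Consequently
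\[
|p_N(\lambda)\,\psi_j^Tw|=|\langle\psi,g\rangle|\le e^{-hN/2}.
\]
Since $w$ is arbitrary, this is \eqref{key} for $k=0$. The general case follows by shifting $\psi$.
\end{proof}

\subsection{Interpolation}
An \emph{orbit segment} is a set of the form $\{z\xi^k:k_1\le k\le k_2\}$ with $|z|=1$. Estimates like the next one go back to \cite{J}. We use the Denjoy--Koksma inequality \cite[Ch.~VI]{H}: if $q$ is the denominator of a continued fraction convergent of $\alpha$ and $\phi$ has bounded variation on the unit circle, then the sum of $\phi$ over an orbit segment of length $q$ differs from $q$ times the mean of $\phi$ by at most $\operatorname{Var}\phi$.

\begin{lemma}\label{interp}
Let $\alpha\in\DC$ and $K\ge1$. Let $Z$ be an orbit segment, or a disjoint union of two, consisting of $n$ points at mutual distances at least $n^{-K}$. Then every polynomial $p$ of degree less than $n$ satisfies
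\[
\max_{|z|=1}|p(z)|\le e^{o(n)}\max_{z\in Z}|p(z)|,
\]
where $o(n)$ depends only on $\alpha$ and $K$.
\end{lemma}

\begin{proof}
On the unit circle, the function $\phi(z)=\ln\max(|1-z|,n^{-K})$ has supremum norm and variation $O(\ln n)$. Its mean is $O(1/n)$, because $\ln|1-z|$ has mean zero. Let $q$ be the largest denominator of $\alpha$ not exceeding $\sqrt n$. The Diophantine condition gives $q\ge cn^{1/(2\tau)}$. Cut $Z$ into orbit segments of length $q$, leaving over fewer than $2q$ points. By the Denjoy--Koksma inequality, uniformly in $|z|=1$,
\[
\sum_{w\in Z}\phi(w/z)=O\bigl((n/q+q)\ln n\bigr)=o(n).
\]
Omitting one term changes the sum by $O(\ln n)$. So for $w_0\in Z$ and $|z|=1$,
\[
\prod_{w\in Z\setminus\{w_0\}}|z-w|\le e^{o(n)},\qquad\prod_{w\in Z\setminus\{w_0\}}|w_0-w|\ge e^{-o(n)} .
\]
The second bound uses the separation of the points, by which the truncation in $\phi$ has no effect. The claim now follows from Lagrange's interpolation formula.
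\end{proof}

\section{Truncation and rigidity}\label{final}

We apply Lemmas \ref{CH} and \ref{interp} twice, first on one orbit and then on two.

\begin{thm}[Truncation]\label{trunc}
Let $\alpha\in\DC$ and let $(\alpha,A)$ be slow. If $\psi$ is a weak Bloch wave with $\psi_0\ne0$, then its multiplier $\lambda$ is an approximate multiplier.
\end{thm}

\begin{proof}
Let $N$ be large. The points $\lambda\xi^k$ with $3N\le k\le20N$ are at mutual distances at least $cN^{-\tau}$, and their number exceeds the degree of $p_N$. By Lemma \ref{interp}, there is $k_+\in[3N,20N]$ with $|p_N(\lambda\xi^{k_+})|\ge e^{-o(N)}$. In the same way we find $k_-\in[-20N,-3N]$. By \eqref{key},
\[
|\psi_l|\le e^{-hN/3}\qquad\text{for }|l-k_\pm|\le3N .
\]
Let $J=[k_-,k_+]$ and $f=\sum_{l\in J}\psi_le_l$. Then $f$ has degree at most $20N$, and $\|f\|_{L^2}\ge|\psi_0|$. By \eqref{weak}, the $k$-th Fourier coefficient of $Af-\lambda f(\cdot+\alpha)$ is
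\[
\sum_l\hat A(k-l)\bigl(1_J(l)-1_J(k)\bigr)\psi_l .
\]
A term can be nonzero only if $k_+$ or $k_-$ lies between $k$ and $l$. Summing over $k$, and using \eqref{decay} with $n=1$, we get
\[
\|Af-\lambda f(\cdot+\alpha)\|_{L^2}\le C\sum_\pm\sum_le^{-h|l-k_\pm|}|\psi_l|\le Ce^{-hN/3}.
\]
This error is exponentially small in the bound $20N$ for the degree, which is more than the definition requires.
\end{proof}

\begin{thm}[Rigidity]\label{rigid}
Let $\alpha\in\DC$ and let $(\alpha,A)$ be slow. Let $\psi$ be a weak Bloch wave with $\psi_0\ne0$ whose multiplier $\lambda$ is Diophantine with respect to $\alpha$. Then $\psi_k$ decays exponentially, and $(\alpha,A)$ is conjugate to a constant rotation by an analytic map $\T\to\SL(2,\R)$.
\end{thm}

\begin{proof}
Let $|j|$ be large, with $\psi_j\ne0$, and put $N=\lfloor|j|/3\rfloor$. The integers within distance $3N$ of $0$ or of $j$ form an interval $J$ with between $9N+1$ and $9N+3$ elements. Let
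\[
Z=\{\lambda\xi^k:k\in J\}\cup\{\bar\lambda\xi^{-k}:k\in J\}.
\]
We have $|\lambda\xi^k-\bar\lambda\xi^{-k'}|=|\lambda^2-\xi^{-k-k'}|$. So the Diophantine conditions on $\alpha$ and $\lambda$ show that $Z$ consists of $n=2\#J$ distinct points at mutual distances at least $n^{-K}$, with $K$ independent of $j$. Moreover $n\ge18N+2>\deg p_N$. By \eqref{key}, and because $p_N$ is real,
\[
|p_N(z)|\le\frac{e^{-hN/2}}{\min(|\psi_0|,|\psi_j|)}\qquad\text{for all }z\in Z .
\]
Since $\max_{|z|=1}|p_N|=1$, Lemma \ref{interp} gives $\min(|\psi_0|,|\psi_j|)\le e^{-hN/2+o(N)}$. As $\psi_0\ne0$ is fixed, we conclude that $|\psi_j|\le e^{-hN/3}$ for all large $|j|$.

Thus $\psi(x)=\sum\psi_ke_k(x)$ is an analytic solution of \eqref{bloch}. Its zero set is closed, invariant under the rotation and not all of $\T$, so it is empty. The real matrix $W=(\Re\psi,\Im\psi)$ satisfies $A(x)W(x)=W(x+\alpha)R$ for a constant rotation $R$. Hence $\det W$ is invariant under the rotation, and so it is constant.

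If $\det W$ were zero, we would have $\bar\psi=g\psi$ with $g$ continuous and $|g|=1$. Comparing \eqref{bloch} with its complex conjugate gives $g(x+\alpha)=\lambda^2g(x)$. Then $\lambda^2=\xi^k$ for any $k$ with $\hat g(k)\ne0$, contrary to the hypothesis on $\lambda$. So $\det W\ne0$. After replacing $\psi$ by $\bar\psi$ if necessary and rescaling, we have $\det W=1$, and $B=W^{-1}$ is the required conjugacy.
\end{proof}

\begin{proof}[Proof of Theorems {\rm A} and {\rm A}$'$]
Discard the null sets of parameters $t$ that are excluded in Theorems \ref{exclusion} and \ref{slow}.

Suppose that $L(t)=0$. Then $(\alpha,A^t)$ is slow, and Lemma \ref{exist} provides a weak Bloch wave with $\psi_0\ne0$. Its multiplier is an approximate multiplier by Theorem \ref{trunc}, so it is Diophantine with respect to $\alpha$ by Theorem \ref{exclusion}. By Theorem \ref{rigid}, $(\alpha,A^t)$ is $C^\omega$-reducible.

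Suppose that $L(t)>0$. If the cocycle is not uniformly hyperbolic, it is nonuniformly hyperbolic by definition. If it is uniformly hyperbolic, it is reducible by the following standard argument. Its invariant cone fields persist on a thin complex strip, where $E_u$ and $E_s$ are uniform limits of holomorphic maps. So they are spanned by analytic vector fields on $\R/2\Z$, which we scale to form a frame of determinant one. In this frame the cocycle is $\operatorname{diag}(a,a^{-1})$, with $a$ analytic and of constant sign. Since $\alpha\in\DC$, Fourier series give an analytic $\phi$ on $\R/2\Z$ such that $\ln|a(x)|+\phi(x)-\phi(x+\alpha)$ is constant. Multiplying the two vector fields by $e^{\phi}$ and $e^{-\phi}$ makes the cocycle constant.

Case (S) is Theorem A, and case (R) is Theorem A$'$.
\end{proof}

\end{document}
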